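\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exe}[thm]{Example}

\title[Wind Riemannian structures of scalar flag curvature]{Complete wind Riemannian structures\\ and Randers metrics of\\ scalar flag curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The complete simply connected {\em wind Riemannian structures (WRS)} of constant flag curvature were determined by Javaloyes and S\'anchez. We treat the global problem for {\em scalar} flag curvature in dimension $n\geq 3$, whose local Randers version has recently been solved by Feng.

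Up to the addition of exact one-forms, we list the universal covers of all the closed WRS's of scalar flag curvature. They include a type which exists only in odd dimension and is realized on solvmanifolds. We also list the complete simply connected examples which are Kropina, or have weakly isotropic flag curvature, or in which every point can be reached from every other. General complete examples are characterized by a causal condition, and they admit no list with finitely many parameters.

In particular, a forward complete Randers metric of scalar flag curvature is globally the sum of a metric of constant flag curvature and a closed one-form. In contrast, every Randers germ of scalar flag curvature extends to a WRS of scalar flag curvature on the sphere.
\end{abstract}

\maketitle

\section{Introduction}

A wind Riemannian structure (WRS) on a manifold $M$ is the field of ellipsoids $\Sigma=S_R+W$ obtained by translating the unit spheres of a Riemannian metric $g_R$ by a vector field $W$. It describes the velocities available in Zermelo navigation under a wind of arbitrary strength. The cases $|W|_R<1$ and $|W|_R\equiv 1$ give the Randers and the Kropina metrics. Caponio, Javaloyes and S\'anchez \cite{CJSwind} introduced these structures and showed that they are encoded by a conformal class of Lorentzian metrics on $\R\times M$ together with the Killing field $\partial_t$.

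The Randers metrics of constant flag curvature were classified by Bao, Robles and Shen \cite{BRS}. Many of them have no complete Finslerian extension. Javaloyes and S\'anchez \cite{JS} proved that all of them have a complete extension as a WRS, and found all the complete simply connected WRS's of constant flag curvature.

A much weaker condition is to have {\em scalar flag curvature} (SFC), which means that the curvature of a flag depends only on its pole. It holds automatically on surfaces, so we assume $n=\dim M\geq 3$. The local classification of the SFC Randers metrics remained open for a long time. It was achieved by Cheng and Shen \cite{CS} for isotropic $S$-curvature, and very recently by Feng \cite{Feng} in general. Feng shows that SFC amounts to conformal flatness of the associated spacetime, and derives a normal form and a description by atlases (see also \cite{GHWW,IJM}). To our knowledge, the complete or closed examples have not been determined, even among Randers metrics.

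Our aim is to extend the global theorem of \cite{JS} from constant to scalar flag curvature. Adding an exact one-form preserves SFC, so the classification must be made modulo this operation. We identify the complete SFC structures with a class of conformal flows, and we obtain explicit lists under each of the following assumptions:
\begin{itemize}
\item the flag curvature is weakly isotropic (for $n\geq 3$, this contains the theorem of \cite{JS});
\item every point can be reached from every other, as happens for Randers metrics;
\item the structure is Kropina;
\item the manifold is closed, with any wind and any fundamental group.
\end{itemize}
The first three lists concern simply connected manifolds, and the last one describes the universal cover. Some assumption is needed for a list to exist, because every globally hyperbolic $n$-spacetime of constant curvature gives rise to its own complete WRS of SFC.

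There are two consequences in classical Finsler geometry. First, a forward complete Randers metric has SFC if and only if it is the sum of a closed one-form and a metric which is flat, hyperbolic, or Randers of constant positive flag curvature. Second, every closed Finsler manifold of negative scalar flag curvature is a hyperbolic metric plus a closed one-form. Mo and Shen \cite{MS} reached this last conclusion under the additional assumption of local projective flatness.

Section \ref{s2} recalls the necessary facts on WRS's and on the Einstein universe. In Section \ref{s3} we state the known solutions (subsection \ref{s3.1}) and extend the local results to arbitrary winds (subsection \ref{s3.2}). Subsection \ref{s3.3} begins with a criterion for a conformal flow to come from a complete WRS, Theorem \ref{split}, which involves no curvature. After two examples, the main classification is Theorem \ref{main}. Closed manifolds with infinite fundamental group are settled in Theorem \ref{closed} (subsection \ref{s3.4}), and the Randers case in subsection \ref{s3.5}. The appendix (Section \ref{s4}) contains the results on developing maps and conformal transformations used along the way.

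\section{A conformal overview of wind Riemannian structures}\label{s2}

Manifolds are connected, $n\geq 3$, and conformal maps preserve the time orientation. We use the causal notation of \cite{ON}, and put $I(p,p')=I^+(p)\cap I^-(p')$. An open set $P$ is a {\em past set} if $I^-(P)\subset P$, and {\em future sets} are defined dually. A non-empty open set with both properties is closed, so it is the whole spacetime.

\subsection{Wind curves and the associated spacetime}
A WRS $\Sigma$ with Zermelo data $(g_R,W)$ determines a conic Finsler metric $F$ and, where $|W|_R>1$, a Lorentz--Finsler metric $F_l$. Their indicatrices fill an open dense subset of each $\Sigma_x$, see \cite[\S 2]{JS}. A piecewise smooth curve $x(t)$ is a {\em wind curve} if $|\dot x-W|_R\leq 1$. We call $\Sigma$ {\em navigable} if there is a wind curve from any point to any other. {\em Complete} means forward and backward geodesically complete; this is automatic if $M$ is compact.

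The {\em associated spacetime} is $V=\R\times M$, with the metric
\begin{equation}\label{eg}
g\big((a,\xi),(a,\xi)\big)=-a^2+|\xi-aW|_R^2 .
\end{equation}
It is time oriented by the unit field $\nu=-\nabla t=\partial_t+W$. A curve $x(t)$ is a wind curve exactly when its graph $(t,x(t))$ is causal.

\begin{thm}[{\cite[\S\S 5, 6]{CJSwind}, \cite[Th. 4.3]{CJS}}]\label{dict}
\begin{enumerate}[(i)]
\item The unit geodesics of $F$ and $F_l$ are the curves whose graphs are lightlike pregeodesics not orthogonal to $\partial_t$.
\item $\Sigma$ is complete if and only if the slices $t=$ constant are Cauchy hypersurfaces.
\item If $F$ is a forward complete Randers metric, then $V$ is globally hyperbolic.
\end{enumerate}
\end{thm}

\subsection{Almost isometries}
A {\em pair} $(V,X)$ is a spacetime with a complete conformal vector field, whose flow will always be written $\phi_s$. Pairs are {\em isomorphic} if a conformal diffeomorphism matches their vector fields. The pair of a WRS is $(\R\times M,\partial_t)$.

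An isomorphism between the pairs of $\Sigma$ and $\Sigma'$ has the form $(t,x)\mapsto(t+f(x),\varphi(x))$, and then
\[
\varphi^*F'=F+df,\qquad \varphi^*F'_l=F_l+df .
\]
Borrowing the term from \cite{JLP}, we say in this case that $\Sigma$ and $\Sigma'$ are {\em almost isometric}.

\subsection{The Einstein universe}\label{s2.3}
The following facts are standard, see for example \cite{Rossi,Smai}. Let $\E=(\R\times S^n,-d\tau^2+g_{S^n})$ and $\sigma(\tau,x)=(\tau+\pi,-x)$. One has $(\tau,x)\ll(\tau',x')$ if and only if $\tau'-\tau>d(x,x')$. Therefore
\begin{equation}\label{ecomp}
\E\setminus J^+(q)=I^-(\sigma q),\qquad \E\setminus I^+(q)=J^-(\sigma q).
\end{equation}
Conformal transformations commute with $\sigma$. The quotient $\E/\sigma$ is the space of null lines of $(\R^{2,n+1},\la\cdot,\cdot\ra)$, and we use the same letter for a point of $\E$ and a vector spanning its line. The conformal vector fields of $\E$ are complete and form the algebra $\so(2,n+1)$. Their zeros are their null eigenvectors. Their {\em elliptic} and {\em nilpotent parts} are those of the real Jordan decomposition.

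The {\em patch} $\LL(q)=I(q,\sigma^2q)=I^+(q)\setminus J^+(\sigma q)$ is conformal to Minkowski space $\LL=\LL^{n+1}$, and the conformal transformations fixing $q$ act on it as similarities. If its points are normalized by $\la z,q\ra=1$, its affine functions are the $\la e,\cdot\ra$ with $e\perp q$. The patches $\LL(\sigma^kq)$ and the achronal sets $\partial I^+(\sigma^kq)$, $k\in\Z$, cover $\E$. On $\LL$ we use either coordinates $z=(z_0,\dots,z_n)$ or null coordinates $(u,v,x)$, $x\in\R^{n-1}$, in which the metric is $-du\,dv+|dx|^2$.

A non-empty set $I(q,q')$ determines $q$ and $q'$. Unless $\sigma q\ll q'$, it lies in $\LL(q)$ and has one of three types:
\begin{enumerate}[(a)]
\item $\la q,q'\ra\neq0$. It is a {\em cone} $I^-(0)$, with vertex $q'=0\in\LL(q)$. Writing $z=-e^{-\rho}\omega$, $\omega\in\HH^n$, the cone is conformal to $(\R\times\HH^n,-d\rho^2+g_{\HH^n})$.
\item $q,q'$ span an isotropic plane. It is a {\em half-space} $\{u<0\}$, where $u=\pm\la q',\cdot\ra$.
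\item $q'=\sigma^2q$. It is the whole patch.
\end{enumerate}

By Liouville's theorem, a simply connected conformally flat spacetime $V$ of dimension $n+1$ has a {\em developing map}, that is, a conformal local diffeomorphism $D:V\to\E$, unique up to conformal transformations of $\E$. Each conformal transformation or conformal field of $V$ is $D$-related to a unique one of $\E$, which we denote by the same letter.

Finally, let $h$ be a conformal transformation of any spacetime, and let $p\ll hp$. Put
\[
\Delta(p,h)=\bigcup_{k>0}I(h^{-k}p,h^kp).
\]
This set is open and causally convex. Any two of its points satisfy $y\ll h^ky'$ for large $k$, so {\em it meets no $h$-invariant achronal set}. If a conformal flow commutes with $h$, then $h^{-1}p\ll\phi_sp\ll hp$ for small $s$, so {\em the flow preserves $\Delta(p,h)$}.

\section{Wind Riemannian structures of scalar flag curvature}\label{s3}

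\subsection{The known solutions}\label{s3.1}
A WRS has {\em scalar flag curvature} if the flag curvatures of $F$ and $F_l$ depend only on the flagpole. They then define a function $\kappa$ on a dense subset of $\Sigma$. The flag curvature is {\em weakly isotropic} if, moreover, $\kappa$ agrees on each $\Sigma_x$ with an affine function of $T_xM$. For Randers metrics these are the usual notions. The result which we extend is the following.

\begin{thm}[{\cite[Th. 3.12]{JS}}]\label{tJS}
A simply connected WRS is complete and has constant flag curvature if and only if either $(M,g_R)$ is a model space of constant curvature and $W$ is Killing, or $(M,g_R)$ is Euclidean space and $W$ is properly homothetic.
\end{thm}

For Randers metrics, two local results are known. SFC is equivalent to the conformal flatness of \eqref{eg}, by \cite[Prop. 3.2]{Feng}; that paper also explains the relation with \cite{IJM} and with work of Makhmali and Sagerschnig. Weakly isotropic flag curvature is equivalent to $g_R$ having constant curvature and $W$ being conformal \cite{CS,SY}.

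\subsection{Local classification for arbitrary winds}\label{s3.2}
Both results hold with no restriction on $W$. As in \cite{Feng,IJM}, the idea is to compare Jacobi operators.

\begin{thm}\label{local}
\begin{enumerate}[(i)]
\item A WRS has SFC if and only if its spacetime is conformally flat.
\item It has weakly isotropic flag curvature if and only if $g_R$ has constant curvature and $W$ is conformal.
\end{enumerate}
\end{thm}

\begin{proof}
$(i)$ Consider a future lightlike geodesic with affine parameter $r$ and velocity $k$, such that $g(k,\partial_t)\neq0$. Let $x(t)$ be the corresponding geodesic of $F$ or $F_l$. The projection onto $M$ induces an isomorphism $k^\perp/\R k\to T_xM/\R\dot x$. Every solution of the Jacobi equation in $k^\perp/\R k$ comes from a variation by lightlike geodesics. By Theorem \ref{dict}$(i)$, it is mapped to a solution of the Finslerian Jacobi equation modulo $\dot x$.

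In parallel frames, write the two equations as $\xi_{rr}+\mathcal R\xi=0$ and $\eta_{tt}+\mathcal R^F\eta=0$. With primes denoting $d/dr$, the substitution $\zeta=\sqrt{t'}\,\xi$ turns the first one into
\begin{equation}\label{eS}
\zeta_{tt}+\mathcal S\zeta=0,\qquad \mathcal S=\frac1{t'^2}\left(\mathcal R-\frac{t'''}{2t'}+\frac{3t''^2}{4t'^2}\right).
\end{equation}
So there is an invertible matrix $L(t)$ such that $L\zeta$ solves the second equation whenever $\zeta$ solves \eqref{eS}. As $\zeta$ and $\zeta_t$ are arbitrary at any instant, $L_t=0$ and $\mathcal R^F=L\mathcal SL^{-1}$.

Thus SFC means that $\mathcal R$ is a multiple of the identity for these $k$ and hence, by density, for all lightlike $k$. This is equivalent to the vanishing of the Weyl tensor (\cite[Lemma 3.1]{Feng}, or apply \cite[Prop. 8.28]{ON} to that tensor).

$(ii)$ Assume SFC, and take $k=\nu+e$ with $e\in S_R$. By \eqref{eS},
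\begin{equation}\label{ek}
\kappa(W+e)=\frac{{\rm Ric}(k,k)}{n-1}-\frac12\nabla^3t(k,k,k)+\frac34\big(\nabla^2t(k,k)\big)^2 ,
\end{equation}
where $\nabla^2t(k,k)=-\frac12(\mathcal L_Wg_R)(e,e)$. The right-hand side is a polynomial in $e$ of degree at most four. If it agrees with an affine function on the unit sphere, its quartic part $\frac3{16}(\mathcal L_Wg_R)(e,e)^2$ is divisible by the irreducible polynomial $|e|_R^2$. So $W$ is conformal and the slices are umbilic.

The Riccati equation for the geodesic field $\nu$ now shows that its Jacobi operator is a multiple of the identity on $\nu^\perp$. Since the Weyl tensor vanishes, the Schouten tensor is a multiple of $g$ on $\nu^\perp$, and all the planes in $\nu^\perp$ at a point have the same curvature. By the Gauss equation and Schur's lemma, $g_R$ has constant curvature.

Conversely, let $g_R$ have constant curvature and let $W$ be conformal. Near a given point and for small $\epsilon$, the data $(g_R,\epsilon W)$ are Randers. By \cite{CS} and $(i)$, their Weyl tensor vanishes and \eqref{ek} is affine on $S_R$. Both objects are polynomial in $\epsilon$, because $g$, $g^{-1}$ and $k$ are. So the same holds for $\epsilon=1$.
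\end{proof}

\subsection{The global classification}\label{s3.3}
We first decide which pairs come from a complete WRS. Related splitting results are known for timelike fields \cite{JS08} and for compact groups \cite{Mu}. Here $X$ may change its causal character. The end of the proof follows Geroch's idea \cite{Ge}.

\begin{thm}\label{split}
A pair $(V,X)$ is isomorphic to the pair of a complete WRS if and only if $V$ is globally hyperbolic and, for every compact $C\subset V$,
\begin{equation}\label{eP}
\phi_s(C)\cap J^-(C)=\emptyset\qquad\hbox{for all large $s>0$.}
\end{equation}
\end{thm}

\begin{proof}
Necessity follows from Theorem \ref{dict}$(ii)$ and $t\circ\phi_s=t+s$.

For the converse, fix $p\in V$ and $q\ll p$. The spacetime $I^+(q)$ is globally hyperbolic. By \cite{BS} it has a smooth function $T$ onto $\R$, with $dT>0$ on future causal vectors, whose levels are Cauchy hypersurfaces. We can assume $T(p)=1$. Choose a smooth $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi'>0$ on $(0,\infty)$, and extend $\eta=\chi\circ T$ by zero to $V$.

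The function $\eta$ is smooth. Indeed, a future timelike curve starting at $w\in\partial I^+(q)$ is past inextendible in $I^+(q)$. So it contains a point $w'$ with $T(w')<0$, and $\eta$ vanishes on the neighborhood $I^-(w')$ of $w$. Put
\[
k(w)=\int_0^\infty s\,\eta(\phi_{-s}w)\,ds .
\]
The integrand vanishes unless $\phi_sq\ll w$. By \eqref{eP}, this bounds $s$ locally uniformly in $w$. Thus $k$ is smooth, and $Xk(w)=\int_0^\infty\eta(\phi_{-s}w)\,ds$. We have $k(p)>0$. Moreover, $dk$ is non-negative on $X$ and on future causal vectors, and it is positive on them wherever $k>0$.

By \eqref{eP}, $k$ eventually vanishes along each backward orbit. The same is true along each past inextendible causal curve starting at a point $w$. Indeed, its points with $k>0$ lie in a compact set $J^+(\phi_{[0,s_0]}q)\cap J^-(w)$, which the curve leaves for good.

Take countably many such functions $k_j$, with $V=\bigcup_j\{k_j>0\}$. Let $f_+=\sum_j\epsilon_j\arctan k_j$, where $0<\epsilon_j\leq2^{-j}$ are so small that the series converges in $C^\infty_{\rm loc}$. Then $f_+>0$, and $df_+>0$ on $X$ and on future causal vectors. Also, $f_+\to0$ along backward orbits and past inextendible causal curves. Condition \eqref{eP} is unchanged when both $X$ and the time orientation are reversed, so there is a function $f_-$ with the dual properties.

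The function $f=\log(f_+/f_-)$ increases from $-\infty$ to $\infty$, with positive derivative, along every orbit and every inextendible causal curve. Hence $M=f^{-1}(0)$ is a spacelike Cauchy hypersurface, $X$ points to its future side, and $(t,x)\mapsto\phi_t(x)$ is a diffeomorphism $\R\times M\to V$. Rescale the metric so that $\nabla t$ is unit. It is then invariant under the flow, so it has the form \eqref{eg}. Its slices are Cauchy, and Theorem \ref{dict}$(ii)$ applies.
\end{proof}

The first example shows that completeness alone gives no rigidity in the SFC case.

\begin{exe}\label{wild}
Let $(B,g_B)$ be any globally hyperbolic $n$-spacetime of constant curvature. The product $(B\times\R,g_B+ds^2)$ is globally hyperbolic and conformally flat. If $(b,s)\leq(b',s')$, then $|s-s'|$ is at most the Lorentzian distance from $b$ to $b'$, which is bounded on compact sets. So $X=\partial_s$ satisfies \eqref{eP}, and we get a complete WRS of SFC on $B$.

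The pair determines $(B,g_B)$, as the quotient of the conformal representative for which $X$ is unit. In particular, the simply connected, causally convex domains of $\LL^n$ give an infinite-dimensional family of almost isometry classes. All of them are locally almost isometric to $\R^n$ with a strong parallel wind.
\end{exe}

\begin{exe}\label{sol}
Choose signs $\epsilon_i=\pm1$, and consider on $\R^n$ the Kropina data
\[
g_R=dw^2+\sum_{i=1}^{n-1}e^{2\epsilon_iw}dy_i^2,\qquad W=\partial_w .
\]
They are complete, because $g_R$ is complete and $W$ is bounded. Put
\[
u=-\tfrac12e^{-2w},\qquad v=2t-w+4u\sum_{\epsilon_i=-1}y_i^2,\qquad
x_i=\begin{cases}y_i&\hbox{if }\epsilon_i=1,\\ 2uy_i&\hbox{if }\epsilon_i=-1.\end{cases}
\]
Then $e^{-2w}g=-du\,dv+|dx|^2$ and $\partial_t=2\partial_v$. After a boost, the pair is $(\{u<0\},\partial_v)$. So these structures have SFC and are all almost isometric. When every $\epsilon_i=1$, we have $\HH^n$ with the gradient of a Busemann function, which we call a {\em horospherical wind}.

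If $n$ is odd, take $\epsilon_i=(-1)^i$, and let $e^{\pm l}$ be the eigenvalues of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The map $(w,y_i)\mapsto(w+l,e^{-\epsilon_il}y_i)$ preserves the data and normalizes a lattice of translations in $y$. The quotient is a {\em closed} Kropina solvmanifold of SFC.
\end{exe}

\begin{defi}\label{models}
The {\em models} are the following pairs $(\Delta,X)$, where $c>0$ and $Z$ is an infinitesimal rotation, possibly zero.
\begin{enumerate}
\item[(S)] $\Delta=\E$, and $X$ is any field with elliptic part $c\,\partial_\tau+Z$, where $Z$ acts on $S^n$.
\item[(H)] $\Delta=I^-(0)$ and $X=-cz+Bz$, where the eigenvalues of $B\in\so(1,n)$ have real part less than $c$.
\item[(E)] $\Delta=\LL$ and $X=\partial_{z_0}+Z$, where $Z$ acts on $(z_1,\dots,z_n)$.
\item[(C)] $\Delta=\LL$ and $X=\partial_u+u\partial_{x_1}+2x_1\partial_v+Z$, where $Z$ acts on $(x_2,\dots,x_{n-1})$.
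\item[(P)] $\Delta=\{u<0\}$ and $X=\partial_v-c(2u\partial_u+x\cdot\partial_x)+Z$, where $Z$ acts on $x$.
\end{enumerate}
In the last four cases, regard $\Delta$ as a subset $I(q_-,q_+)$ of $\E$. The {\em double} of the model is the pair $(I(q_-,\sigma q_+),X)$.
\end{defi}

Killing winds account for (E), for (H) and for the elliptic fields in (S), on Euclidean, hyperbolic and spherical spaces respectively. We can now state the main result.

\begin{thm}\label{main}
The almost isometry classes of complete simply connected WRS's of SFC correspond bijectively to the isomorphism classes of pairs $(V,X)$ which satisfy \eqref{eP}, with $V$ simply connected, globally hyperbolic and conformally flat. Such a WRS $(M,\Sigma)$:
\begin{enumerate}[(i)]
\item has weakly isotropic flag curvature if and only if its data are those of Theorem \ref{tJS}, or a round sphere with a conformal non-Killing wind;
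\item is navigable if and only if its pair is a model;
\item is compact if and only if its pair is a model {\rm (S)} or a double, and then $M$ is diffeomorphic to $S^n$;
\item is Kropina if and only if it is almost isometric to $\R^n$ with a unit parallel wind, to an odd-dimensional round sphere with a unit Hopf wind, or to $\HH^n$ with a horospherical wind.
\end{enumerate}
All the listed cases occur.
\end{thm}

\begin{proof}
The first assertion follows from Theorems \ref{local} and \ref{split}. Let $(V,X)$ be the pair of $\Sigma$, and let $D$ be a developing map.

$(i)$ By Theorem \ref{local}$(ii)$, the listed data have weakly isotropic flag curvature. They are complete by Theorem \ref{tJS} or by compactness. Conversely, Theorem \ref{local}$(ii)$ gives a local isometry $\delta$ from $(M,g_R)$ to a model space $M_0$. By Liouville's theorem, $\delta$ relates $W$ to a conformal field $W_0$ of $M_0$.

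A wind curve of $M_0$ defined on a compact interval can be lifted from any preimage of either of its ends. Indeed, the graph of a partial lift is a causal curve on which $t$ is bounded, and it has an endpoint because the slices are Cauchy.

Given $y_0\in M_0$, perturb a short integral curve of $W_0$ starting at $y_0$. This gives a smooth family of wind curves from the points of a neighborhood $U$ of $y_0$ to a fixed point $y_1$. Lifting them backwards from a point of $\delta^{-1}(y_1)$ yields a continuous section of $\delta$ over $U$. Lifting them forwards shows that each point of $\delta^{-1}(U)$ lies on exactly one such section. So $\delta$ is a covering, and hence an isometry. Finally, the integral curves of $W$ are wind curves, so $W$ is complete. A complete conformal field is Killing on $\HH^n$ and homothetic on $\R^n$.

{\em Models and doubles occur.} They are invariant and causally convex in $\E$, so they are globally hyperbolic pairs. The models are simply connected. If $q_\pm=(\tau_\pm,x_\pm)$, the double is
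\[
\{(\tau,x):\ \tau_-+d(x,x_-)<\tau<\tau_++d(x,x_+)\},
\]
which is homeomorphic to $\R\times S^n$ because $q_-\ll q_+$.

A compact subset of a model or a double lies in some $I(y,y')$ with $y\in\Delta$ and $y'\in\Delta\cup\sigma\Delta$. If \eqref{eP} failed, then $\phi_sy\ll y'$ for arbitrarily large $s$. By Proposition \ref{flows}, this is impossible in case (S), and in the other cases it gives $q_+\leq y'$. Since $y'\ll\sigma q_+$, this contradicts \eqref{ecomp}. So Theorem \ref{split} applies. The resulting WRS is navigable for a model, by Proposition \ref{flows}$(ii)$. It is compact for (S) and for the doubles, since $M$ is then an $n$-manifold homotopy equivalent to $S^n$.

$(ii)$ Let $\Sigma$ be navigable, and take $p\ll p'$ in $V$. Then $p'\leq\phi_sp$ for some $s$, so $p\ll\phi_sp$ and $s>0$. The set $\Delta(p,\phi_s)$ is causally convex and contains the orbit of $p$. By navigability, each point of $V$ lies causally between two points of this orbit. So $V=\Delta(p,\phi_s)$. By Lemma \ref{dev}$(i)$, $D$ maps $V$ diffeomorphically onto $\Delta(Dp,\phi_s)$, which is a model by Proposition \ref{flows}$(i)$.

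$(iii)$ Let $M$ be compact. By Lemma \ref{dev}$(ii)$, $M\cong S^n$, and we can regard $V$ as a subset of $\E$ foliated by Cauchy hypersurfaces of $\E$. So $V$ is causally convex.

Call $y$ {\em advancing} if $y\ll\phi_sy$ for some $s>0$. By Lemma \ref{closing}, every point of $V$ lies chronologically between two advancing points of $V$. In particular, $V$ contains a model $\Delta$. If $\Delta=\E$ we are done, so let $\Delta=I(q_-,q_+)$.

By Proposition \ref{flows}, the advancing points are those of the sets $\sigma^k\Delta$, and $V$ contains each of these sets that it meets. If it contains $\sigma^j\Delta$ and $\sigma^k\Delta$, it contains $I(\sigma^jq_-,\sigma^kq_+)$. For $k\geq j+2$ this includes the zero $\sigma^jq_+$ of $X$, which is impossible. So, after applying a power of $\sigma$, either $V=\Delta$ or $V=I(q_-,\sigma q_+)$. The first case is excluded because a patch contains no Cauchy hypersurface of $\E$.

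$(iv)$ The three structures are complete and have SFC, by $(i)$ and Example \ref{sol}. Conversely, being Kropina means that $X$ is lightlike on $V$. Then $\la Xz,Xz\ra$ vanishes on an open piece of the null cone, so $X^2=\lambda\,{\rm Id}$. If $\lambda>0$, then $\R^{2,n+1}$ is the sum of two isotropic eigenspaces, which is impossible as $n+3>4$.

If $\lambda<0$, then $X$ is conjugate to $c\,\partial_\tau+Z$, where $Z$ is a Hopf field of constant length $c>0$. Its orbits are causal curves without endpoints, so $M$ is compact by Lemma \ref{dev}$(iii)$. As $X$ has no zeros, part $(iii)$ gives $V=\E$. This is the pair of a sphere with a unit Hopf wind.

If $\lambda=0$, the image of $X$ is an isotropic plane, and the zeros of $X$ are the lines in that plane. They form an inextendible lightlike geodesic of $\E$, so $M$ is not compact, by Lemma \ref{dev}$(ii)$. In the patch of any zero we can write $X=\partial_v$. The non-empty invariant past sets of this patch are the patch itself and the half-spaces $\{u<u_0\}$.

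Let $U_1$ be the future of an orbit in $V$, and put $U_2=I^-(U_1)$, $U_3=I^+(U_2)$. A set $I(q,q')$ is contained in both the past and the future of any timelike curve from $q$ to $q'$. So we can apply Lemma \ref{dev}$(iii)$, its time dual, and the lemma again. They show that $D$ maps $U_1,U_2,U_3$ diffeomorphically onto sets $I(q,q')$, $I(q'',q')$, $I(q'',q''')$. As $U_1$ is the future of the orbit inside $U_3$, we have $I(q,q')=I(q,q''')$. Thus $q'''=q'$, and $U_2=U_3$ is both a past and a future set. So it equals $V$, and the pair is $(\LL,\partial_v)$ or $(\{u<0\},\partial_v)$.
\end{proof}

\subsection{Closed manifolds}\label{s3.4}
Theorem \ref{main}$(iii)$ describes the universal cover of a closed WRS of SFC with finite fundamental group. The remaining case is more rigid.

\begin{thm}\label{closed}
Let $(M,\Sigma)$ be a closed WRS of SFC with infinite fundamental group. Then its universal cover is almost isometric to one of the following:
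\begin{enumerate}[(i)]
\item $\R^n$ with a parallel wind of any strength;
\item a hyperbolic space with no wind;
\item $\HH^n$ with a horospherical wind.
\end{enumerate}
The first two cases occur in every dimension, and the third one exactly when $n$ is odd.
\end{thm}

\begin{proof}
Let $(V,X)$ be the pair of the universal cover, and let $D$ be a developing map. The group $G=\R\times\pi_1(M)$ acts freely on $V$, and it acts on $\E$ preserving $X$. The manifold $N=V/(\Z\times\pi_1(M))$ is closed.

{\em Step 1: periodic curves.} Call a future timelike curve $\gamma:\R\to V$ {\em periodic} if $\gamma(s+1)=h\gamma(s)$ for some $h\in G$. The sets $\Delta_\gamma=\Delta(\gamma(0),h)=I^+(\gamma)\cap I^-(\gamma)$ and $I^\pm(\gamma)$ are invariant under $h$ and under the flow. By Lemmas \ref{dev} and \ref{normal}, $D$ maps $\Delta_\gamma$ onto a set $I(q_-,q_+)$, where $q_\pm$ are zeros of $X$. It also maps $I^+(\gamma)$ diffeomorphically onto a past set $P_\gamma$ of $\LL(q_-)$. We will use two facts.

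\begin{enumerate}
\item[(A)] By Lemma \ref{closing}, each $p\in V$ lies in a set $O_p=I^+(\gamma)\cap I^-(\gamma')$, with $\gamma,\gamma'$ periodic. This set is flow invariant, and $D$ maps it diffeomorphically onto a set $I(q,q')\subset\LL(q)$, where $q,q'$ are zeros of $X$. In particular, each $P_\gamma$ is a union of sets $I(q_-,q')$ with $q'$ a zero of $X$.
\item[(B)] If $hy=\phi_sy$ for some $y\in P_\gamma$, then $h=\phi_s$. This holds because $D$ is injective on $I^+(\gamma)$ and $G$ acts freely on $V$.
\end{enumerate}

{\em Step 2: $D$ maps $V$ diffeomorphically onto a patch, or $V=\Delta_\gamma$ for some periodic $\gamma$.} By Lemma \ref{dev}$(iii)$, we can assume that no $D(I^\pm(\gamma))$ is a whole patch. To prove $V=\Delta_\gamma$, it suffices to show $I^+(\gamma)=\Delta_\gamma=I^-(\gamma)$. The arguments below are symmetric under time reversal, so we only prove the first equality. Fix a periodic $\gamma$.

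{\em Case 1: $D\Delta_\gamma=\{u<0\}$.} Then $h$ and $X$ are as in Lemma \ref{normal}(b). If $P_\gamma\neq\{u<0\}$, it contains a point $y$ with $u>0$. The past of $y$ meets the line $u=x=0$. On this line $h$ is a translation and $X$ is constant, and the constant is non-zero because $X$ has no zeros in $D(V)$. By (B), $h$ belongs to the flow. By (A), $y$ then lies in an $h$-invariant cone or half-space. This is absurd, because $h$ has no fixed point in $\LL$, and $\{u=0\}$ is its only invariant lightlike hyperplane.

In the remaining cases $D\Delta_\gamma=I^-(0)$, and $X=-az+Bz$ with $a\in\R$ and $B\in\so(1,n)$. As an element of $\so(2,n+1)$, $X={\rm diag}(a,-a)\oplus B$. Let $b\geq0$ be the largest real part of an eigenvalue of $B$.

{\em Case 2: $|a|=b>0$.} The map $B-a\,{\rm Id}$ has the simple eigenvalues $0$ and $-2a$. Their eigenlines $\ell_0,\ell_1$ are lightlike and $h$-invariant. The line $\ell_0$ is the zero set of $X$ in $\LL$, so $P_\gamma$ misses it. If $P_\gamma$ met $\ell_1$, then $h$ would belong to the flow by (B). So $h$ would fix $\ell_0$ pointwise, contrary to Lemma \ref{normal}(a).

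Therefore the past set $P_\gamma$ misses the futures of both lines, that is, $P_\gamma\subset\{u<0,v<0\}$ in adapted coordinates. This wedge contains no half-space, and each cone in it with vertex on $\ell_0$ lies in $I^-(0)$. By (A), $P_\gamma=I^-(0)$.

{\em Case 3: $a=b=0$.} Write $X=X_e+Y$, with $X_e$ the elliptic and $Y$ the nilpotent part. Both are $G$-invariant. We have $Y\neq0$, since an elliptic $B$ has zeros in $I^-(0)$. So
\[
Yz=\la\iota,z\ra e-\la e,z\ra\iota,
\]
where $\iota$ is null and $e\perp\iota$ is unit spacelike. The set $\la\iota,\cdot\ra\neq0$ is a disjoint union of patches, on each of which $Y$ is a spacelike translation.

We claim that this set contains $D(V)$. Take $D(O_p)=I(q,q')$ as in (A). The only real eigenvalue of $X$ is $0$. So $q,q'$ are annihilated by $X_e$ and $Y$, and they are orthogonal to $\iota$ and $e$. If $\iota\in\R q$, then $\la\iota,\cdot\ra$ does not vanish on $\LL(q)$. Otherwise its zero set there is a lightlike hyperplane $\Pi$, on which the affine function $\la e,\cdot\ra$ is not constant. Thus $\Pi$ contains a zero of $Y$.

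If $I(q,q')$ is a cone, then $\Pi$ passes through its vertex and misses it. If it is a half-space, then $\iota$ lies in the isotropic plane spanned by $q,q'$, so $\Pi$ is parallel to its boundary. If $\Pi$ were inside the half-space, $O_p$ would contain a zero of $Y$. The orbit of this point would be an orbit of $X_e$, hence recurrent, contradicting $Xt=1$. This proves the claim.

Consequently, $g/g(Y,Y)$ is flat and descends to $N$. Closed flat Lorentzian manifolds are complete \cite{Ca}. So $D$, which is a local isometry of this metric into a patch, is a diffeomorphism onto that patch.

{\em Case 4: $|a|\neq b$.} Let $m=\max\{|a|,b\}$. The eigenvalues $\pm m$ of $X$ are simple, and the others have real part in $(-m,m)$. Let $Y\in\so(2,n+1)$ be $\pm1$ on these two eigenlines and $0$ on their orthogonal complement. It is $G$-invariant.

Consider the patches based at the lifts of the repelling eigenline, with the origin on the attracting one. In each of them $Y=-z$, and $\phi_s$ is linear and tends to $0$ as $s\to\infty$. Hence, for large $s$,
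\[
y\ll\phi_sy\quad\hbox{if }y\in I^-(0),\qquad\qquad \phi_sy\ll y\quad\hbox{if }y\in I^+(0).
\]
By (A), these relations lift to $V$ when $y\in D(V)$. The second one is impossible in $V$. So {\em the open set $D(V)$ misses the closures of all the cones $I^+(0)$}.

The squared length of $Y$ is proportional to $z_+z_-$, where $z_\pm$ are the coordinates along the two eigenlines. Thus $Y$ is timelike exactly on the cones $I^\pm(0)$, and spacelike off their closures. Its zeros are the two eigenlines and the sphere $z_+=z_-=0$, which lie in the closures of the cones $I^+(0)$. At all other points where $z_+z_-$ vanishes, its differential does not. So $\mathcal Q=\{p\in V: g(Y,Y)\geq0\}$ is a closed $G$-invariant submanifold with boundary.

Suppose that $D(V)$ meets no cone $I^-(0)$. Then $Y$ is spacelike on $V$. The metric $g/g(Y,Y)$ descends to $N$, and it is locally the product of a line, tangent to $Y$, and de Sitter $n$-space. The one-form dual to $Y$ is closed and has no zeros. Approximating it by one with rational periods \cite{Ti}, we get a closed hypersurface of $N$ transverse to $Y$. This hypersurface inherits a Lorentzian metric of curvature $1$ from the de Sitter factor. But no closed manifold has such a metric \cite{CM,Kl}.

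So $D(V)$ meets a cone $I^-(0)$. We can then replace $\gamma$ by a periodic curve with $h=\phi_s$ and $D\Delta_\gamma=I^-(0)=I(q_-,q_+)$. Put
\[
Q=I^+(\gamma)\setminus\Delta_\gamma=I^+(\gamma)\cap\mathcal Q .
\]
This set is open in $\mathcal Q$. It is also closed. Indeed, a point $p\in\overline Q\setminus Q$ satisfies $Dp\notin I^-(q_+)$ by continuity, and $Dp\notin I^+(q_-)$ by Lemma \ref{dev}$(iii)$. By \eqref{ecomp}, $Dp\in J^+(\sigma^{-1}q_+)\cap J^-(\sigma q_-)$. This is the closure of the cone $I^+(0)$ of $\LL(\sigma^{-1}q_-)$, which has been excluded.

Suppose $Q\neq\emptyset$. A component $Q_0$ of $Q$ is then a component of $\mathcal Q$, so it covers a compact manifold with boundary $N_0\subset N$. Now $Q\cong P_\gamma\setminus I^-(0)$, and $P_\gamma$ is a past set. Moving points along $-\partial_{z_0}$ therefore gives a deformation retraction of $Q_0$ onto $\partial Q_0$. Hence $\partial N_0\hookrightarrow N_0$ is a homotopy equivalence, which contradicts $H_{n+1}(N_0,\partial N_0;\Z_2)\neq0$. So $Q=\emptyset$, and Step 2 is complete.

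{\em Step 3: the field $X$.} We now identify $V$ with a cone, a half-space or $\LL$. The group $G$ acts by similarities, and $X=Az+z_*$ is affine. The linear parts of $G$ commute with $A$. The fields $X_k=A^k(Az+z_*)$ are $G$-invariant, because $X_{k+1}$ is the flat derivative of $X_k$ along $X$.

No proper $G$-invariant affine subspace meets $V$. Otherwise, as $V$ is convex, $N$ would be homotopy equivalent to a manifold of lower dimension.

If $V$ is a cone, then $X=a\partial_\rho+B$ on $\R\times\HH^n$, with $B$ Killing on $\HH^n$. The norm of $B$ is $G$-invariant, so it is bounded, and $B=0$ by \cite[Prop. 4.1]{JS}. As $Xt=1$, we have $a>0$. This is $(ii)$.

If $V$ is a half-space, then $X=a_1(2u\partial_u+x\cdot\partial_x)+a_2\partial_v+Z$ by Lemma \ref{normal}(b), and $G$ preserves the zero set $\ker A$ of $X_1$. If $a_1\neq0$, this is the $v$-axis. Then $G$ also preserves the eigendirection $\partial_u$, and hence the plane $x=0$. If $a_1=0$ and $Z\neq0$, then $\ker A$ is a proper subspace which contains that plane. Both cases have been excluded. So $X=a_2\partial_v$ with $a_2>0$, and this is $(iii)$.

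If $V=\LL$, take $k$ so large that $A^k$ and $A^{k+1}$ have the same image. Then $X_k$ has a zero, so it vanishes identically and $A$ is nilpotent. Suppose $A\neq0$. Its image is then a degenerate plane with radical ${\rm im}\,A^2$, so $X_1$ has constant length. If this length is zero, the zero set of $X_1$ is a hyperplane, which has been excluded. Otherwise $G$ acts by isometries, and the squared length of $X$ is bounded. This is absurd, as it is a polynomial of degree two. So $X$ is constant. Since $Xt=1$, it is neither zero nor past causal. Hence it points to the future side of some spacelike hyperplane, and this is $(i)$.

{\em Step 4: existence.} Flat tori, closed hyperbolic manifolds and Example \ref{sol} realize the three cases. In case $(iii)$, an element of $G$ with similarity ratio $\lambda$ preserves $\partial_v$, so it multiplies $u$ by $\lambda^2$. Thus $G$ preserves the metric $(-du\,dv+|dx|^2)/|u|$. This is the Cahen--Wallach space of real type whose $n-1$ parameters $\lambda_i$ are all equal. By \cite{KO}, the existence of a compact quotient forces $\sum\pm\lambda_i=0$ for some choice of signs. So $n$ is odd.
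\end{proof}

\subsection{Consequences for Randers metrics}\label{s3.5}
The next result needs neither backward completeness nor simple connectedness.

\begin{thm}\label{randers}
A forward complete Randers metric $F$ on $M$ has SFC if and only if $F=F_0+\beta$, where $\beta$ is a closed one-form on $M$ and either:
\begin{enumerate}[(i)]
\item $F_0$ is a complete Riemannian metric of constant curvature $\leq0$, or
\item $F_0$ is the Randers metric of constant positive flag curvature whose Zermelo data are a spherical space form and a Killing field of norm less than $1$.
\end{enumerate}
\end{thm}

\begin{proof}
Such an $F$ is locally almost isometric to $F_0$, so it has SFC.

Conversely, let $(V,X)$ be the pair of the universal cover. It is globally hyperbolic by Theorem \ref{dict}$(iii)$, and the cover is navigable. The proof of Theorem \ref{main}$(ii)$ used completeness only through global hyperbolicity. So $(V,X)$ is a model, and $X$ is timelike everywhere on it.

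The squared length of $X$ is $u^2-2x_1+|Z|^2$ in (C), and $2cu+c^2|x|^2+|Z|^2$ in (P). So these two cases are excluded. In (H) and (E) the fields $B$ and $Z$ must be bounded on $\HH^n$ and $\R^n$, so they vanish. Then $g/|g(X,X)|$ is the product of a line, tangent to $X$, and a hyperbolic or Euclidean space. If $F=\alpha+\beta$ is the usual decomposition, this metric is $\alpha^2-(dt-\beta)^2$. So $d\beta=0$, and $(i)$ holds with $F_0=\alpha$.

In case (S), the form $\la Xz,Xz\ra$ is negative on non-zero null vectors. By Finsler's lemma on pairs of quadratic forms, $\lambda\la z,z\ra-\la Xz,Xz\ra$ is positive definite for some $\lambda$. Hence the centralizer of $X$ in $O(2,n+1)$ is compact, and we can assume that it lies in $O(2)\times O(n+1)$. Then $X=c\,\partial_\tau+Z$ with $|Z|<c$, and $\pi_1(M)$ acts on $V=\E$ by isometries which preserve $d\tau$ and $Z$.

The function $f=t-\tau/c$ is constant along the orbits, and $df$ descends to a closed form $\beta$ on $M$. The time function $\tau/c$ yields the Randers metric $F-df$, with data $(c^{-2}g_{S^n},-Z)$. This metric descends to $M$, and $(ii)$ follows.
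\end{proof}

\begin{cor}
A closed Finsler manifold of dimension $n\geq3$ with negative scalar flag curvature has the form $F=\alpha+\beta$, where $\alpha$ is Riemannian of constant negative curvature and $\beta$ is closed. In particular, it is locally projectively flat.
\end{cor}

\begin{proof}
Mo and Shen \cite{MS} proved that $F$ is Randers, so Theorem \ref{randers} applies. The Cartan--Hadamard theorem excludes case $(ii)$.

Suppose that $F_0$ is flat. The derivation of \eqref{eS} is valid for any conformal representative for which $\partial_t$ is Killing, so we can use the flat one. Along a straight line with Euclidean arc length $r$, the function $t'=F(dx/dr)$ lies between two positive constants. By \eqref{eS}, $\zeta=\sqrt{t'}$ solves $\zeta_{tt}+\kappa\zeta=0$. Thus $\zeta$ is bounded and strictly convex on $\R$, which is absurd.
\end{proof}

Theorem \ref{randers} shows that few of the local metrics of \cite{Feng} extend to complete Finsler metrics. If strong winds are allowed, all of them extend, and even to a compact manifold.

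\begin{cor}
Every point of a Randers manifold of SFC has a neighborhood isometric to an open subset of a WRS of SFC on $S^n$. The same holds with a complete, simply connected and navigable WRS of SFC in place of the sphere. Each of these two extensions is unique up to almost isometry.
\end{cor}

\begin{proof}
Develop the spacetime of a ball around the point $x_0$. This gives a field $X$ on $\E$ and a point $y$ where $X$ is future timelike, both unique up to conjugation. The orbit of $y$ is timelike. By Proposition \ref{flows}, $y$ lies in a unique model $\Delta$ for $X$, and the other models for $X$ are its images under powers of $\sigma$. Theorem \ref{main}$(ii)$, $(iii)$ now gives the uniqueness. It also gives a WRS $\Sigma'$ of either kind such that $F=F'+df$ near $x_0$, with $f(x_0)=0$.

In coordinates centered at $x_0$, take a logarithmic cut-off $\chi$. It has values in $[0,1]$, equals $1$ near $0$, is supported in $|x|<\epsilon$, and satisfies $|x|\,|d\chi|\leq\epsilon$. For small $\epsilon$,
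\[
F'+d(\chi f)=(1-\chi)F'+\chi F+f\,d\chi
\]
is positive, and hence Randers, on the support of $\chi$. This modification of $\Sigma'$ has the same pair. It is still complete, because its time function differs from the old one by a bounded amount, and it equals $F$ near $x_0$.
\end{proof}

\section{Appendix: results on developing maps and conformal flows}\label{s4}

\subsection{Developing maps and a closing lemma}
The first lemma is essentially contained in the work of Rossi Salvemini \cite{Rossi} and Sma\"{\i} \cite{Smai,Smai2}. We include a direct proof of the version that we need. Its time dual also holds.

\begin{lemma}\label{dev}
Let $V$ be globally hyperbolic, with a smooth spacelike Cauchy hypersurface $S$. Let $D:V\to\E$ be a conformal local diffeomorphism.
\begin{enumerate}[(i)]
\item $D$ is injective on each $I^+(p)$. If $p\ll p'$, it maps $I(p,p')$ onto $I(Dp,Dp')$.
\item If $p\ll p'$ and $\sigma Dp\ll Dp'$, then $S$ is compact. If $S$ is compact, then $D$ is injective and $D(S)$ is a spacelike graph over $S^n$, hence a Cauchy hypersurface of $\E$.
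\item Let $S$ be non-compact, and let $\gamma:\R\to V$ be a future causal curve. Then $D\gamma$ has a past endpoint $q$, and $D$ maps $I^+(\gamma)$ diffeomorphically onto a past set of $\LL(q)$. The set $I^+(\gamma)$ is closed in $D^{-1}(I^+(q))$. If its image is all of $\LL(q)$, then $I^+(\gamma)=V$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $p\ll p'$, with $Dp=(\tau_0,x_0)$ and $Dp'=(\tau_1,x_1)$. Suppose first that $x_1\neq-x_0$. The piecewise smooth timelike curves from $Dp$ to $Dp'$ are the graphs of the paths $[\tau_0,\tau_1]\to S^n$ from $x_0$ to $x_1$ with speed less than $1$. These paths form a connected space in the uniform topology. Indeed, those which avoid $-x_0$ are dense. Each of the latter is deformed to the minimizing geodesic by replacing longer and longer initial arcs with minimizing geodesics.

The curves which lift to a curve from $p$ to $p'$ form a non-empty open subset. It is closed by the Arzel\`a--Ascoli theorem, because $J^+(p)\cap J^-(p')$ is compact. So all of them lift. Hence $p'$ is the only preimage of $Dp'$ in $I^+(p)$, and $D(I(p,p'))=I(Dp,Dp')$. The condition $x_1\neq -x_0$ holds on a dense set and $D$ is open, so both conclusions extend to every $p'$.

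$(ii)$ Each maximal integral curve of $D^*\partial_\tau$ meets $S$ once. This defines a retraction $V\to S$. The $S^n$-component of $D$ factors through it and induces a local diffeomorphism $\delta:S\to S^n$.

Suppose $\sigma Dp\ll Dp'$. For every $x\in S^n$,
\[
d(x_0,x)+d(x,x_1)\leq\pi+d(-x_0,x_1)<\tau_1-\tau_0 .
\]
So $I(Dp,Dp')$ contains a continuous graph over $S^n$. By $(i)$, $\delta$ has a continuous section. Its image is open and compact, so it equals $S$.

If $S$ is compact, then $\delta$ is a covering, hence a diffeomorphism. As $\tau\circ D$ increases along the above integral curves, $D$ is injective.

$(iii)$ By $(ii)$, $\tau\circ D\gamma$ is bounded below, so the endpoint $q$ exists. The set $I^+(\gamma)$ is an increasing union of sets $I^+(p)$. By $(i)$, $D$ is injective on it, and its image is a past set of $I^+(q)$. By $(ii)$, this open image misses $I^+(\sigma q)$, so it lies in $\LL(q)$.

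Let $w\in\overline{I^+(\gamma)}$ with $q\ll Dw$. Take $w'\gg w$, and then $p$ on $\gamma$ with $p\ll w'$ and $Dp\ll Dw$. By $(i)$, $Dw\in D(I(p,w'))$. As $D$ is injective on $I^-(w')$, we get $w\in I^+(p)$.

Finally, suppose that the image is $\LL(q)$. Take a curve $\gamma'$ in $I^+(\gamma)$ which is mapped onto a timelike line. By the time dual, $D$ embeds $I^-(\gamma')\supset I^+(\gamma)$ in the same patch. So $I^+(\gamma)=I^-(\gamma')$ is both a future and a past set, and it equals $V$.
\end{proof}

\begin{lemma}\label{closing}
Let $V$ be the spacetime of the universal cover of a closed WRS $(M,\Sigma)$, and let $G=\R\times\pi_1(M)$. For each $p\in V$, there are $p'\gg p$ and $h\in G$ with $p'\ll hp'$. The same holds with $p'\ll p$.
\end{lemma}

\begin{proof}
The flow $\psi$ of the timelike field $\nu$ is complete and commutes with $G$. As $V/G=M$ is compact, there are $s_j\to\infty$ and $h_j\in G$ such that $h_j\psi_{s_j}p$ converges to a point $w$. Since $w\ll\psi_1w$, we have $h_j\psi_{s_j}p\ll h_i\psi_{s_i+1}p$ for all large $i,j$. Choose them with $s_j>s_i+1$, and put $p'=\psi_{s_i+1}p$, $h=h_j^{-1}h_i$. The other assertion is the time dual.
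\end{proof}

\subsection{Transformations which move a point to its future}

\begin{lemma}\label{normal}
Let $h$ be a conformal transformation of $\E$ which preserves a conformal field $X$. Let $y\ll hy$, and suppose $\Delta=\Delta(y,h)\neq\E$. Then $\Delta=I(q_-,q_+)$, where $q_\pm$ are fixed by $h$ and are zeros of $X$. In suitable coordinates of $\LL(q_-)$, one of the following holds:
\begin{enumerate}[(a)]
\item $\Delta=I^-(0)$, and $h$ is linear with $h^k\to0$ as $k\to\infty$;
\item $\Delta=\{u<0\}$, and
\[
h(u,v,x)=(\lambda^2u,\,v+b,\,\lambda Ox),\qquad X=a_1(2u\partial_u+x\cdot\partial_x)+a_2\partial_v+Z,
\]
with $0<\lambda<1$, $b>0$, $O\in O(n-1)$, $a_1,a_2\in\R$ and $Z\in\so(n-1)$;
\item $\Delta=\LL$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\Delta\neq\E$, one of the monotone sequences $h^{\pm k}y$ converges, to a fixed point $q$. The sets $I(\sigma^{-j}q,\sigma^jq)$ are invariant and precompact, and they exhaust $\E$. So both sequences converge, to points $q_\pm$, and $\Delta=I(q_-,q_+)$. The flow preserves $\Delta$, so it fixes $q_\pm$.

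If $\sigma q_-\ll q_+$, then $\sigma q_-\ll h^ky$ for large $k$, and hence for all $k\in\Z$. This gives $\sigma q_-\leq q_-$, which is false. So $\Delta$ has one of the three types of subsection \ref{s2.3}. For a cone, $h$ is linear and $h^kz\to q_+=0$ for all $z$ in the open set $\Delta$. This gives (a).

For a half-space, $u\circ h=\mu u$ and $dh(\partial_v)=\mu'\partial_v$, with $\mu,\mu'>0$. The other eigenvalues of $dh$ have modulus $\lambda=\sqrt{\mu\mu'}$. From $u(y)<u(hy)<0$ we get $\mu<1$. If $\mu'<1$, then $h^ky$ would converge in $\LL$; so $\mu'\geq1$. Thus $\mu$ is a simple eigenvalue with a lightlike eigenvector, which we take as $\partial_u$. Then $v\circ h=\mu'v+b$.

No hyperplane $v=$ constant is invariant, since each of them is achronal and meets $\Delta$. So $\mu'=1$, and $b>0$ because $v(y)<v(hy)$. A translation in $x$ gives the stated form of $h$.

The linear part of the affine field $X$ commutes with $dh$, so it preserves $\R\partial_u$, $\R\partial_v$ and the $x$-space. The identity $X\circ h=dh\circ X$ then shows that the $u$- and $x$-components of $X$ are linear and that its $v$-component is constant. As $X$ is conformal, it has the stated form.
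\end{proof}

\begin{prop}\label{flows}
Let $X$ be a conformal field of $\E$.
\begin{enumerate}[(i)]
\item If $y\ll\phi_sy$ with $s>0$, then $(\Delta(y,\phi_s),X)$ is isomorphic to a model.
\item Any two points of a model $\Delta$ satisfy $y\ll\phi_sy'$ for all large $s$. In particular, $\Delta=\Delta(y,\phi_s)$ whenever $y\in\Delta$, $s>0$ and $y\ll\phi_sy$.
\item In a model $\Delta=I(q_-,q_+)$, every orbit tends to $q_\pm$ as $s\to\pm\infty$. A point $y\in\E$ satisfies $y\ll\phi_sy$ for some $s>0$ if and only if it lies in some $\sigma^k\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
After a conjugation, the elliptic part of $X$ is $X_e=c\,\partial_\tau+Z$ with $c\in\R$. The field $X-X_e$ has real spectrum, so it has a null eigenvector. Thus its flow fixes a point of $\E$ and has precompact orbits. As it commutes with $X_e$,
\begin{equation}\label{etau}
\tau(\phi_sy)=cs+O(1).
\end{equation}

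$(i)$ If $\Delta(y,\phi_s)=\E$, then $c>0$ by \eqref{etau}, and we get (S). Otherwise apply Lemma \ref{normal} to $h=\phi_s$. Case (a) gives (H). Case (b) gives (P), after a boost.

In case (c), $X=az+Bz+z_*$ has neither zeros nor invariant lightlike hyperplanes in $\LL$. If $B$ had real eigenvalues $\pm b\neq0$, one of $a\pm b$ would be non-zero and would give such a hyperplane. So the spectrum of $B$ is imaginary, and the absence of zeros forces $a=0$. By a translation, we can change $z_*$ by any element of ${\rm im}\,B$.

If $B$ is elliptic, take $z_*\in\ker B$. Then $\phi_sy-y$ is the sum of $sz_*$ and an orthogonal vector in the spacelike space ${\rm im}\,B$. So $z_*$ is future timelike, and a similarity gives (E).

Otherwise $B=u\partial_{x_1}+2x_1\partial_v+Z$ in suitable coordinates. We can take $z_*=c'\partial_u+e$, where $e\in\ker Z$ lies in the $(x_2,\dots,x_{n-1})$-space. Here $c'>0$, since $u(y)<u(\phi_sy)$. The null rotations generated by $ue+2(e\cdot x)\partial_v$ commute with $B$, and one of them removes $e$ modulo ${\rm im}\,B$. A dilation then gives (C).

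$(ii)$ For (S), use \eqref{etau}. For (H), use $\phi_sy'\to0$. In (E), the $z_0$-component of $\phi_sy'-y$ tends to $\infty$ and the others are bounded. In (P), its $u$-component tends to $-u(y)>0$, its $v$-component tends to $\infty$, and its $x$-component is bounded. In (C), its components $u,x_1,v$ are $s+O(1)$, $s^2/2+O(s)$ and $s^3/3+O(s^2)$, and the others are bounded. So its squared length is $-s^4/12+O(s^3)$.

$(iii)$ The limits and the ``if'' part follow from $(ii)$. Conversely, let $y\ll\phi_sy$ with $s>0$. Then $y$ lies on none of the invariant achronal sets $\partial I^+(\sigma^kq_-)$. So we can assume $y\in\LL(q_-)$, which settles (E) and (C). In (H), $y\ll\phi_sy\ll\phi_{2s}y\ll\cdots$ and this sequence tends to $0$, so $y\in I^-(0)$. In (P), $u(y)<u(\phi_sy)=e^{-2cs}u(y)$, so $u(y)<0$.
\end{proof}

\end{document}
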